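# A short proof of scattering below the ground state for the focusing exponential Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dinh, Keraani and Majdoub, and independently Guo and Shen, proved that radial solutions of the planar focusing Schrödinger equation with exponential nonlinearity scatter below the ground state. We give a shorter proof, which does not need radial symmetry. The variational analysis reduces to one tangent-line inequality. The global spacetime bound follows by inserting one Strichartz inequality into one Morawetz inequality.

## 1. Introduction

For $\mu\in\{0,1\}$ consider

$$
i\partial_tu+\Delta u=-f_\mu(u),\qquad f_\mu(z)=\big(e^{4\pi|z|^2}-1-4\pi\mu|z|^2\big)z,\qquad u(0)=u_0\in H^1(\mathbb R^2). \tag{1}
$$

With $c_k=(4\pi)^{k-1}/k!$, put

$$
G(z)=\sum_{k\ge2+\mu}c_k|z|^{2k},\qquad H(z)=\bar zf_\mu(z)-G(z)=\sum_{k\ge2+\mu}(k-1)c_k|z|^{2k},
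$$

$$
K(v)=\int|\nabla v|^2,\qquad P(v)=\int\big(|v|^2-G(v)\big),\qquad S=K+P,\qquad E(v)=K(v)-\int G(v).
$$

Our $G,P,S,E$ are twice the $F_\mu,P_\mu,S_\mu,E_\mu$ of [DKM]. The threshold is

$$
\kappa=\inf\{K(v):\ v\in H^1\setminus\{0\},\ P(v)=0\}.
$$

By Ruf and Sani [RS], $0<\kappa<1$ and $\kappa=S(Q)$, where $Q$ is a ground state of $-\Delta Q+Q=f_\mu(Q)$. Real and complex $v$ give the same infimum, because $K(|v|)\le K(v)$. Set

$$
\mathcal A^\pm=\{v\in H^1:\ S(v)<\kappa,\ \pm P(v)>0\}.
$$

**Theorem 1.** *Let $\mu=1$ and $u_0\in\mathcal A^+$. Then the solution of (1) is global, and there are $u_\pm\in H^1$ such that*

$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1}=0 .
$$

*Moreover, $\|u\|_{L^4(\mathbb R\times\mathbb R^2)}$ is bounded in terms of $\kappa-S(u_0)$ alone.*

### Previous results

For radial $u_0$, scattering is due to Dinh, Keraani and Majdoub [DKM, Theorem 1.10] and to Guo and Shen [GS]. These are the only proofs I know. Guo and Shen remark that concentration compactness may remove the symmetry assumption.

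Both proofs follow the method of Dodson and Murphy [DM1], which [ADM] adapts to planar power nonlinearities. They have three stages.

1. They show that truncations of $u(t)$ stay in a region where the virial functional is coercive. This requires comparing several minimization problems and a topological argument. In [GS] the variational theory is imported from [IMN].
2. A localized virial identity gives a spacetime bound that grows with the length of the time interval.
3. They select a long interval on which the solution is small and split the Duhamel integral into distant and recent past. Dispersive estimates, interpolation and a bootstrap then give a global bound.

To handle the exponential, [DKM] also uses non-admissible Strichartz estimates, a refined Trudinger–Moser inequality and a sharp logarithmic $L^\infty$ inequality.

### What is new

Let $g(t)=\|u(t)\|_4^4$. For every compact interval $I$ and every large integer $N$ we prove

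$$
\int_I g^4\,dt\le Ce^{2N^2}+\frac CN\int_Ig\,dt, \tag{A}
$$

$$
\int_I g\,dt\le C+C\int_Ig^4\,dt, \tag{B}
$$

with $C$ independent of $I$ and $N$. Fixing one large $N$ bounds both integrals.

Stage 3 thus disappears, as do the three additional tools. Stage 1 is replaced by a convexity inequality and its weighted form (Lemmas 2 and 4). In stage 2 we use the two-particle virial identity instead of the one-particle identity, so no symmetry is needed. The main point is that in the plane a logarithmic cutoff makes every error a small multiple of $g$, and $\int g\,dt$ is the fourth power of a Strichartz norm.

Sections 2–4 prove Theorem 1. Section 5 is not needed for it. There we recover the blow-up theorem of [DKM], and we use Dodson's mass-critical theorem to settle the case $\mu=0$, left open in [DKM, Remark 1.11].

**Borrowed ideas.** Two-particle (interaction) Morawetz estimates originate in [CKSTT]. See [CGT, PV] for the plane, and [YZL] for a recent use for the planar cubic–quintic equation. Focusing versions, with weights spread over many scales, appear in [Do, DM2]. Absorbing Morawetz errors by a Strichartz bound that grows with the Morawetz integral is in the spirit of Dodson's long-time Strichartz method [Do]. The form of our vector field is as in [OT, ADM].

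### Standard facts used

Besides the description of $\kappa$ above and Sobolev inequalities, Theorem 1 uses three facts.

**Local theory** ([CIMM]; the cubic term plays no role). If $K(u_0)<1$, then (1) has a unique local solution in $C_tH^1$, and it conserves $\|u\|_2$ and $E$, hence $S$. It continues as long as $K(u(t))$ stays below a constant less than $1$.

**Trudinger–Moser inequality** [AT]. If $0<\beta<4\pi$ and $K(v)\le1$, then

$$
\int\big(e^{\beta|v|^2}-1\big)\le C_\beta\|v\|_2^2. \tag{2}
$$

Writing $v$ as a test function plus a small remainder shows that the left side is locally bounded on $H^1$ for every $\beta$. Hence $f_\mu:H^1\to L^2$ and $G,H:H^1\to L^1$ are continuous.

**Strichartz estimates** [Ca]. Call $(q,r)$ admissible if $\frac1q+\frac1r=\frac12$ and $2<q\le\infty$. For admissible $(q,r)$ and $(\tilde q,\tilde r)$, an interval $J$ and $t_0\in J$,

$$
\|v\|_{L^q(J;L^r)}\le C\|v(t_0)\|_2+C\|i\partial_tv+\Delta v\|_{L^{\tilde q'}(J;L^{\tilde r'})}.
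$$

## 2. Estimates at a fixed time

Sections 2 and 3 hold for both values of $\mu$.

**Lemma 2.** *For every $v\in H^1$,*

$$
\big(\kappa-K(v)\big)\int H(v)\le K(v)P(v). \tag{3}
$$

*In particular, $K(v)\le\kappa$ implies $P(v)\ge0$.*

*Proof.* Let $v\neq0$. The function

$$
\Gamma(\lambda)=\lambda^{-1}\int G(\sqrt\lambda\,v)=\sum_{k\ge 2+\mu}c_k\lambda^{k-1}\int|v|^{2k}
$$

is convex on $(0,\infty)$ and increases from $0$ to $\infty$. Also $\Gamma(1)=\int G(v)$ and $\Gamma'(1)=\int H(v)$. Choose $\lambda$ with $\Gamma(\lambda)=\|v\|_2^2$. Then $P(\sqrt\lambda\,v)=0$, so $\lambda K(v)\ge\kappa$. By convexity,

$$
P(v)=\Gamma(\lambda)-\Gamma(1)\ge(\lambda-1)\Gamma'(1)\ge\Big(\frac{\kappa}{K(v)}-1\Big)\int H(v).\qquad\square
$$

**Global existence.** Let $u_0\in\mathcal A^+$ and write $S(u_0)=\kappa-2\delta$, so that $0<\delta<\frac12$. If $K(u(t))\le\kappa$, then $P(u(t))\ge0$, and so $K(u(t))\le S(u_0)$. Thus the continuous function $K(u(t))$ avoids the interval $(S(u_0),\kappa]$. It starts below this interval, so it stays below, and $u$ is global.

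Since $P(u)<\kappa-K(u)$, (3) gives $\int G(u)\le\int H(u)\le K(u)$. Hence $\|u\|_2^2\le S(u)$. So at every time, $w=|u(t)|$ satisfies

$$
P(w)\ge0,\qquad K(w)+P(w)\le\kappa-2\delta,\qquad \|w\|_2^2<\kappa,\qquad K(w)\le K(u)<\kappa<1. \tag{4}
$$

From now on, the positive constants $c,C$ depend only on $\delta$.

Put $V(z)=|z|^4e^{4\pi|z|^2}$. The power series give

$$
c|z|^6\le G(z)\le H(z)\le CV(z),\qquad |f_1(z)-f_1(z')|\le C\big(V(z)+V(z')\big)|z-z'|. \tag{5}
$$

Fix $p\in(1,\frac54]$ with $p\kappa<1$, and let $p'=p/(p-1)$.

**Lemma 3.** *At every time, $\int H(u)\le Cg$ and $\|V(u)\|_p^{p'}\le Cg^4$.*

*Proof.* Fix $\alpha\in(4\pi p,4\pi/\kappa)$ and let $v=(w-1)_+$. Considering $w\le2$ and $w>2$ separately, we get

$$
V(w)+V(w)^p\le Cw^4+C\big(e^{\alpha v^2}-1\big).
$$

We have $K(v)\le\kappa$ and $v^2\le w^4$. So (2), applied to $v/\sqrt\kappa$, gives $\int (V(w)+V(w)^p)\le Cg$. Both claims follow, since $H\le CV$, $p'/p\ge4$ and $g\le C$. $\square$

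**Lemma 4.** *There is $\theta=\theta(\delta)\in(0,1)$ with the following property. If $N\ge1$ is an integer and $\phi:\mathbb R^2\to[0,1]$ is Lipschitz with $N\|\nabla\phi\|_\infty\le\delta/3$, then*

$$
\int\phi H(w)\le\theta\int\phi|\nabla w|^2+CN\int|\nabla\phi|^2w^2+\frac CN\int H(w). \tag{6}
$$

*Proof.* First let $\chi:\mathbb R^2\to[0,1]$ be Lipschitz with $\|\nabla\chi\|_\infty\le\delta/3$, and let $T=\{0<\chi<1\}$. By (4), both $K(\chi w)$ and $K((1-\chi)w)$ are at most

$$
\big(K(w)^{1/2}+\delta/3\big)^2\le K(w)+\delta\le\kappa-\big(P(w)+\delta\big).
$$

In particular $P((1-\chi)w)\ge0$. Comparing integrands on $T$ and off $T$, we obtain

$$
P(\chi w)\le P(\chi w)+P((1-\chi)w)\le P(w)+\int_TG(w).
$$

Now apply (3) to $\chi w$. Since $P(w)<1$ and $K(\chi w)<1$,

$$
\int H(\chi w)\le K(\chi w)\,\frac{P(w)+\int_TG(w)}{P(w)+\delta}\le\frac{K(\chi w)}{1+\delta}+\frac1\delta\int_TH(w).
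$$

Off $T$ we have $\chi H(w)=H(\chi w)$. Also $|\nabla(\chi w)|^2\le(1+\frac\delta2)\chi|\nabla w|^2+C|\nabla\chi|^2w^2$. With $\theta=(1+\frac\delta2)/(1+\delta)$, it follows that

$$
\int\chi H(w)\le\theta\int\chi|\nabla w|^2+C\int|\nabla\chi|^2w^2+C\int_TH(w). \tag{7}
$$

Apply (7) to the layers $\chi_n=\min\{1,(N\phi-n)_+\}$ for $0\le n<N$. Their sets $T$ are disjoint, $\sum\chi_n=N\phi$, and $\sum|\nabla\chi_n|^2=N^2|\nabla\phi|^2$ almost everywhere. Summing and dividing by $N$ gives (6). $\square$

## 3. Proof of (A)

**The weight.** Fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,1]$ and $\zeta=0$ on $[2,\infty)$. Define

$$
\phi(x)=\zeta\big(N^{-2}\log|x|\big),\qquad\psi(x)=\int_0^1\phi(sx)\,ds,\qquad A(x)=x\psi(x).
$$

Then $\phi=1$ for $|x|\le2$. We have $|\nabla\phi|=N^{-2}|x|^{-1}|\zeta'|$ and $\Delta\phi=N^{-4}|x|^{-2}\zeta''$, so

$$
\|\nabla\phi\|_\infty+\|\nabla\phi\|_2^2+\|\Delta\phi\|_1\le CN^{-2}. \tag{8}
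$$

In particular, for large $N$, Lemma 4 applies to every translate of $\phi$.

For $0<s<1$ we have $0\le\phi(sx)-\phi(x)\le CN^{-2}|\log s|$. In the plane, $\|\Delta\phi\|_1$ is invariant under dilations of $\phi$. Therefore

$$
0\le\psi-\phi\le CN^{-2},\qquad\|\Delta\psi\|_1\le CN^{-2}. \tag{9}
$$

The field $A$ is smooth, all its derivatives are bounded, and $|A|\le e^{2N^2}$. The matrix $DA$ is symmetric and even in $x$. Its eigenvalues are $\phi$ in the radial direction and $\psi$ in the angular direction. Thus

$$
DA\ge\phi\,\mathrm{Id},\qquad\operatorname{div}A=\phi+\psi.
$$

**The identity.** Let $\rho=|u|^2$ and $j=\operatorname{Im}(\bar u\nabla u)$. With summation over repeated indices, the local conservation laws are

$$
\partial_t\rho=-2\partial_kj_k,\qquad\partial_tj_k=-2\partial_l\operatorname{Re}(\partial_k\bar u\,\partial_lu)+\partial_k\big(\tfrac12\Delta\rho+H(u)\big). \tag{10}
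$$

They hold in the sense of distributions, as one sees by mollifying (1) in $x$ and using $f_\mu(u)\in C_tL^2$. The densities $\rho$, $j$, $\partial_k\bar u\,\partial_lu$ and $H(u)$ lie in $C_tL^1$. Hence

$$
\mathcal M(t)=\iint\rho(y)\,A(x-y)\cdot j(x)\,dx\,dy
$$

is $C^1$, and $|\mathcal M|\le e^{2N^2}$ by (4). In the double integrals below, $A$, $\phi$, $\psi$ and their derivatives are evaluated at $x-y$. By (10),

$$
\begin{aligned}
\mathcal M'={}&2\iint\partial_lA_k\,\Big[\rho(y)\operatorname{Re}(\partial_k\bar u\,\partial_lu)(x)-j_k(x)j_l(y)\Big]\\
&-\iint\rho(y)\Big[(\phi+\psi)H(w(x))+\tfrac12\Delta(\phi+\psi)\,\rho(x)\Big].
\end{aligned} \tag{11}
$$

Put $b=j/w$ where $w>0$, and $b=0$ elsewhere. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, we have almost everywhere

$$
j=wb,\qquad\operatorname{Re}(\partial_k\bar u\,\partial_lu)=\partial_kw\,\partial_lw+b_kb_l.
$$

After symmetrizing in $x$ and $y$, the terms of (11) containing $b$ add up to

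$$
\iint\xi\cdot DA\,\xi\ge0,\qquad\text{where }\xi=w(y)b(x)-w(x)b(y).
$$

So the first line of (11) is at least $2\iint\rho(y)\,\phi\,|\nabla w(x)|^2$.

**The errors.** For any kernel $k\in L^1$, Young's inequality gives

$$
\iint\rho(y)\,|k(x-y)|\,\rho(x)\le\|k\|_1\,g. \tag{12}
$$

Using (8), (9), (12) and $\int H(w)\le Cg$ in the second line of (11), we find

$$
\mathcal M'\ge2\iint\rho(y)\,\phi\,\big[|\nabla w|^2-H(w)\big](x)-CN^{-2}g.
$$

Apply Lemma 4 to $\phi(\cdot-y)$ and integrate against $\rho(y)\,dy$. By (8), (12) and Lemma 3, each of the two error terms in (6) contributes at most $Cg/N$. Hence

$$
\mathcal M'\ge2(\theta^{-1}-1)\iint\rho(y)\,\phi\,H(w(x))-\frac CNg. \tag{13}
$$

**The main term.** Tile the plane by unit squares $\Omega$ and let $m=\sup_\Omega\int_\Omega\rho$. As in Lions's vanishing lemma, the Gagliardo–Nirenberg inequality on each square gives

$$
g\le C\sum_\Omega\|u\|_{L^2(\Omega)}^2\|u\|_{H^1(\Omega)}^2\le Cm.
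$$

We have $\phi(x-y)=1$ for $x,y\in\Omega$, and $H(w)\ge c\rho^3$. By Hölder's inequality, the double integral in (13) is therefore at least

$$
c\sup_\Omega\int_\Omega\rho\int_\Omega\rho^3\ge cm^4\ge cg^4.
$$

Thus $\mathcal M'\ge cg^4-Cg/N$. Integrating over $I$ proves (A). $\square$

## 4. Proof of (B) and of Theorem 1

Now let $\mu=1$. On a compact time interval $J$ use the spaces

$$
X=L^\infty_tL^2_x\cap L^4_{t,x}\cap L^{2p}_tL^{2p'}_x,\qquad Y=L^{p'}_tL^p_x,\qquad Z=L_t^{(2p)'}L_x^{(2p')'}.
$$

The pair $(2p,2p')$ is admissible, and Hölder's inequality gives $\|Wv\|_Z\le\|W\|_Y\|v\|_X$. Any $v\in C(J;H^1)$ has finite $X$ norm, by Sobolev embedding. So the Strichartz estimates give an $\eta>0$ such that, for such $v$ and any $t_0\in J$,

$$
|i\partial_tv+\Delta v|\le W|v|,\quad\|W\|_{Y(J)}\le\eta\quad\Longrightarrow\quad\|v\|_{X(J)}\le C\|v(t_0)\|_2. \tag{14}
$$

**Proof of (B).** By (5), $v=u$ satisfies the differential inequality in (14) with $W=CV(u)$. By Lemma 3, we can split $I$ into at most $1+C\int_Ig^4$ intervals $J$ with $\|W\|_{Y(J)}\le\eta$. On each of them, (14) and $\|u(t)\|_2<1$ give $\int_Jg\le C$. Summing proves (B). $\square$

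**The global bound.** Insert (B) into (A), and fix $N=N(\delta)$ so large that the coefficient of $\int_Ig^4$ on the right is at most $\frac12$. This integral is finite because $g$ is bounded, so it can be absorbed. Hence $\int_Ig^4\le C$, and then $\int_Ig\le C$, uniformly in $I$. With Lemma 3, this gives

$$
\|u\|_{L^4(\mathbb R\times\mathbb R^2)}+\|V(u)\|_{Y(\mathbb R)}\le C. \tag{15}
$$

**Scattering.** Let $J=[t_1,t_2]$ and $\varepsilon=\|V(u)\|_{Y([t_1,\infty))}$. By (15), $\varepsilon\to0$ as $t_1\to\infty$.

Let $v$ be either $u$ or a difference quotient $(u(t,x+h)-u(t,x))/|h|$. Then $\|v(t_1)\|_2\le1$ by (4). By (5), $|i\partial_tv+\Delta v|\le W|v|$ with $\|W\|_{Y(J)}\le C\varepsilon$. For large $t_1$, (14) gives $\|v\|_{X(J)}\le C$. The Strichartz estimate for the Duhamel term then yields

$$
\|e^{-it_2\Delta}v(t_2)-e^{-it_1\Delta}v(t_1)\|_2\le C\|Wv\|_{Z(J)}\le C\varepsilon,
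$$

uniformly in $h$. Letting $h\to0$ along the coordinate axes, we obtain

$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1}\le C\varepsilon.
$$

So $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to+\infty$. The same argument applies as $t\to-\infty$. Theorem 1 is proved. $\blacksquare$

## 5. Two complements

### The case $\mu=0$

Here we use one deep external result. Let $Q_*$ be the positive radial $H^1$ solution of $\Delta Q_*+Q_*^3=Q_*$. It satisfies $\|\nabla Q_*\|_2^2=\|Q_*\|_2^2=\frac12\|Q_*\|_4^4$. Dodson's theorem [Do] (see §2 there for the uniform bound) says the following. For each $M<\|Q_*\|_2^2/4\pi$, the solutions of

$$
i\partial_t\tilde u+\Delta\tilde u=-4\pi|\tilde u|^2\tilde u \tag{16}
$$

with $\|\tilde u\|_2^2\le M$ are global and uniformly bounded in $L^4(\mathbb R\times\mathbb R^2)$. By Strichartz, they are then uniformly bounded in $X(\mathbb R)$.

**Theorem 5.** *Theorem 1 also holds for $\mu=0$.*

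*Proof.* Only Section 4 needs changes. The function $v=Q_*/\sqrt{4\pi}$ satisfies $\|v\|_2^2=c_2\|v\|_4^4$, so $P(v)<0$. By Lemma 2, $\kappa<K(v)=\|Q_*\|_2^2/4\pi$. Hence there is a constant $B$ such that all solutions of (16) of mass at most $\kappa$ satisfy $\|\tilde u\|_{X(\mathbb R)}\le B$.

Let $J=[t_0,t_1]$ satisfy $\|V(u)\|_{Y(J)}\le\eta'$, and let $\tilde u$ solve (16) with $\tilde u(t_0)=u(t_0)$. Its mass is less than $\kappa$, by (4). Since $f_0(z)=4\pi|z|^2z+f_1(z)$, the difference $d=u-\tilde u$ satisfies

$$
|i\partial_td+\Delta d|\le C\big(|u|^2+|\tilde u|^2\big)|d|+CV(u)|u|,\qquad d(t_0)=0.
$$

Suppose that $\|u\|_{X([t_0,\tau])}\le B+1$ for some $\tau\in J$. Split $[t_0,\tau]$ into $O_B(1)$ intervals on which $|u|^2+|\tilde u|^2$ is small in $L^2_{t,x}$. Apply Strichartz on each in turn, with the first term in $L^{4/3}_{t,x}$ and the second in $Z$. This gives $\|d\|_{X([t_0,\tau])}\le C_B\eta'$.

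Fix $\eta'$ with $C_B\eta'\le\frac12$. Then the assumed bound improves to $B+\frac12$, and continuity in $\tau$ gives $\|u\|_{X(J)}\le B+1$. Thus $\int_Jg\le C$, and (B) and (15) follow as before.

In the scattering step, $W$ acquires the extra term $C(|u|^2+|u(\cdot+h)|^2)$. By (15), its norm in $L^2([t_1,\infty)\times\mathbb R^2)$ tends to $0$, uniformly in $h$. We estimate its product with $v$ in $L^{4/3}_{t,x}$ and conclude in the same way. $\square$

### Blow-up

Lemma 2 also gives the other half of the dichotomy, [DKM, Theorem 1.6]. As there, the lifespan is that of the local theory, during which $K(u(t))\le1$.

**Theorem 6.** *Let $\mu\in\{0,1\}$ and $K(u_0)<1$. Assume that $E(u_0)<0$ or $u_0\in\mathcal A^-$. If $|x|u_0\in L^2$ or $u_0$ is radial, then the lifespan is finite.*

*Proof.* Let $\mathcal I(v)=K(v)-\int H(v)$. If $E(u_0)<0$, then $\mathcal I(u(t))\le E(u_0)$, because $H\ge G$.

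If $u_0\in\mathcal A^-$, then $K(u_0)>\kappa$ by Lemma 2. As in Section 2, $K(u(t))$ avoids $(S(u_0),\kappa]$, so it stays above $\kappa$. Inequality (3) can be rewritten as

$$
(\kappa-K)\,\mathcal I\ge K(\kappa-S),
$$

which gives $\mathcal I(u(t))\le S(u_0)-\kappa$. In both cases $\mathcal I(u(t))\le-\gamma$ for a fixed $\gamma>0$.

The rest is the classical virial argument [Ca, OT], in which constants may depend on $u_0$. If $|x|u_0\in L^2$, then

$$
\frac{d^2}{dt^2}\int|x|^2\rho=8\mathcal I(u)\le-8\gamma.
$$

If $u_0$ is radial, choose a smooth radial $a\ge0$ that equals $|x|^2$ for $|x|\le1$, is constant for large $|x|$, and satisfies $\partial_r^2a\le2$. We use (10) and the radial Sobolev bound $|x||u|^2\le C\|u\|_2\|\nabla u\|_2$. For large $R$ they give

$$
\frac{d^2}{dt^2}\int R^2a(x/R)\rho\le8\mathcal I(u)+\frac C{R^2}+C\int_{|x|>R}H(u)\le-8\gamma+\frac CR\le-4\gamma.
$$

A nonnegative function cannot satisfy either inequality on a half-line. $\square$

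## References

[AT] S. Adachi, K. Tanaka, *Trudinger type inequalities in $\mathbb R^N$ and their best exponents*, Proc. Amer. Math. Soc. 128 (2000).

[ADM] A. K. Arora, B. Dodson, J. Murphy, *Scattering below the ground state for the 2d radial nonlinear Schrödinger equation*, Proc. Amer. Math. Soc. 148 (2020).

[Az] A. A. Azzam, *Scattering for the two-dimensional NLS with (full) exponential nonlinearity*, arXiv:1511.03386. This paper treats the defocusing $f_0$ as a perturbation of the cubic equation, following [TVZ]. Theorem 5 borrows that idea.

[Ca] T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.

[CGT] J. Colliander, M. Grillakis, N. Tzirakis, *Tensor products and correlation estimates with applications to nonlinear Schrödinger equations*, Comm. Pure Appl. Math. 62 (2009).

[CIMM] J. Colliander, S. Ibrahim, M. Majdoub, N. Masmoudi, *Energy critical NLS in two space dimensions*, J. Hyperbolic Differ. Equ. 6 (2009); arXiv:0806.2979.

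[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$*, Comm. Pure Appl. Math. 57 (2004).

[DKM] V. D. Dinh, S. Keraani, M. Majdoub, *Long time dynamics for the focusing nonlinear Schrödinger equation with exponential nonlinearities*, arXiv:2006.08279.

[Do] B. Dodson, *Global well-posedness and scattering for the mass critical nonlinear Schrödinger equation with mass below the mass of the ground state*, Adv. Math. 285 (2015); arXiv:1104.1114.

[DM1] B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the 3d radial focusing cubic NLS*, Proc. Amer. Math. Soc. 145 (2017).

[DM2] B. Dodson, J. Murphy, *A new proof of scattering below the ground state for the non-radial focusing NLS*, Math. Res. Lett. 25 (2018).

[GS] Z. Guo, J. Shen, *Scattering below the ground state for the 2D non-linear Schrödinger and Klein–Gordon equations revisited*, arXiv:1906.01804.

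[IMN] S. Ibrahim, N. Masmoudi, K. Nakanishi, *Scattering threshold for the focusing nonlinear Klein–Gordon equation*, Anal. PDE 4 (2011).

[OT] T. Ogawa, Y. Tsutsumi, *Blow-up of $H^1$ solution for the nonlinear Schrödinger equation*, J. Differential Equations 92 (1991).

[PV] F. Planchon, L. Vega, *Bilinear virial identities and applications*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

[RS] B. Ruf, F. Sani, *Ground states for elliptic equations in $\mathbb R^2$ with exponential critical growth*, in *Geometric Properties for Parabolic and Elliptic PDE's*, Springer, 2013.

[TVZ] T. Tao, M. Visan, X. Zhang, *The nonlinear Schrödinger equation with combined power-type nonlinearities*, Comm. Partial Differential Equations 32 (2007).

[YZL] B. Yang, L. Zhang, B. Liu, *Nonradial threshold scattering for the planar cubic–quintic NLS*, arXiv:2611.23741.
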